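\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\title{Phantoms from determinantal quartics and quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal D}
\newcommand{\Ph}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\tensor}{\otimes}
\newcommand{\isom}{\cong}
\newcommand{\lra}{\longrightarrow}
\newcommand{\blob}{{\scriptscriptstyle\bullet}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
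\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\slie}{\mathfrak{sl}}

\begin{document}

\begin{abstract}
A trilinear form on three vector spaces of dimension $n$ defines an algebra of dimension $3n+3$ with three simple modules. For $n=3$ these algebras describe non-commutative projective planes. We show that for $n=4$ and $n=5$, in any characteristic, the derived category of the general such algebra contains a phantom. In particular there are phantoms over algebras of dimension fifteen. The case $n=5$ gives a phantom which is smooth and proper over the sphere spectrum and is nonzero over every field.
\end{abstract}

\maketitle

\section{Introduction}

A phantom is a nonzero admissible subcategory of a triangulated category whose Grothendieck group vanishes. The first examples came from surfaces of general type \cite{BGKS,GO}. Kuznetsov \cite[Conjecture 1.10]{Ku} conjectured that in a category generated by an exceptional collection, every exceptional collection of the same length is full. The orthogonal to any counterexample is a phantom. This paper concerns the problem of how small a counterexample can be, and of which Euler forms can occur for the smallest ones.

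The conjecture was disproved by Krah \cite{Kr}, using a collection of length thirteen on a rational surface, and Kalck \cite{Ka} observed that this gives a phantom over a finite-dimensional algebra. Further examples on rational surfaces can be found in \cite{KKL}. The closest work to ours is that of Liu and Shen \cite{LS}, who reduced the length to three. They construct a particular algebra on a directed quiver with three vertices, and obtain from it an infinite sequence of inequivalent phantoms over dg quivers. In the other direction, Murai \cite{Mu} proved that a very general non-commutative projective plane contains no phantom.

We shall give a criterion, in terms of linear algebra, for a three-vertex algebra to have a non-full exceptional triple, and verify it for the general member of two families. The Euler forms of these families are not isometric, so at most one of them can be related to the algebra of \cite{LS} by deformations and derived equivalences. We have not determined whether either is, and we claim no novelty for the mere existence of a phantom on three vertices.

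\subsection{}
Let $U_0,U_1,U_2$ be vector spaces of dimension $n$ over a field $k$, and let $T$ be a trilinear form on them. There is an algebra
\[B_T=k^3\oplus U_0\oplus U_1\oplus U_2^*\]
with vertices $0,1,2$, in which $U_0$, $U_1$ and $U_2^*$ are the spaces of paths $0\to 1$, $1\to 2$ and $0\to 2$, and composition is the map $U_0\tensor U_1\to U_2^*$ given by $T$. Write $\D_T=\D^b(\Mod B_T)$ for the bounded derived category of finite-dimensional modules. It is generated by an exceptional triple. For $n=3$ and general $T$ it is the derived category of a non-commutative plane \cite{BP}. Our main result concerns the next case.

\medskip

\noindent{\bf Theorem \ref{four}.} {\it Let $k$ be algebraically closed and let $T$ be a general tensor with $n=4$. Then the fifteen-dimensional algebra $B_T$ has an exceptional triple of modules, with dimension vectors $(3,6,2)$, $(2,5,2)$ and $(2,6,3)$, which is not full. Its orthogonal in $\D_T$ is a phantom.}

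\medskip

The dimension vectors come from applying a reflection of the Grothendieck group to the classes of a full collection. The idea of applying such an isometry, which need not be induced by an autoequivalence, is taken from Krah \cite{Kr}. On a surface the new classes are represented by line bundles, whereas here the first problem is to find modules representing them. These correspond to what we call the nodes of $T$. When $n=4$ a node is a special identification of one of the spaces $U_i$ with the space of $2\times 2$ matrices, and we construct nodes from polynomials of bidegree $(4,4)$.

\subsection{}
When $n=5$ the nodes are ordinary double points of the three determinantal quintic threefolds defined by $T$. The same criterion then gives a phantom for the general tensor (Theorem \ref{five}). In this case we can also write down a single tensor, with entries $0$ and $1$, which satisfies the criterion over every field. This has the following consequence.

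\medskip

\noindent{\bf Theorem \ref{sphere}.} {\it There is a stable $\infty$-category $\Ph$, smooth and proper over the sphere spectrum, on which every additive invariant vanishes, and such that $\Ph\tensor k\neq 0$ for every field $k$.}

\medskip

We do not obtain a classification of the Euler forms of rank three for which phantoms occur, and we do not prove that fifteen is the least possible dimension. In particular we leave open the case of $3\times3\times4$ tensors, for which there is also an integral reflection.


\section{Preliminaries: Exceptional collections and phantoms}

In this section we fix terminology, give a test for a collection not to be full, and explain why at least three objects are needed.

\subsection{Collections which are not full}
Let $\D$ be a dg-enhanced triangulated category over $k$ in which the graded spaces $\Hom^\blob(X,Y)$ have finite total dimension. An object $E$ is \emph{exceptional} if $\Hom^\blob(E,E)=k$. An \emph{exceptional collection} is a sequence $(E_1,\cdots,E_r)$ of such objects with $\Hom^\blob(E_j,E_i)=0$ for $j>i$. It generates an admissible subcategory \cite{Bo}, so that there is a semiorthogonal decomposition
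\[\D=\langle\Ph,E_1,\cdots,E_r\rangle,\qquad K_0(\D)=K_0(\Ph)\oplus\ZZ^r.\]
The collection is \emph{full} if its orthogonal $\Ph$ is zero. If $K_0(\D)\isom\ZZ^r$ and the collection is not full then $\Ph$ is a phantom.

\begin{lemma}
\label{bricks}
Let $E_1,\cdots,E_r$ be modules over a finite-dimensional algebra $B$, with $\End(E_i)=k$ and $\Hom(E_i,E_j)=0$ for all $i\neq j$. If they generate $\D^b(\Mod B)$ then every simple module is isomorphic to one of them.
\end{lemma}

\begin{proof}
By a theorem of Ringel \cite[1.2]{Ri}, the category $\W$ of modules filtered by the $E_i$ is closed under kernels, cokernels and extensions. The complexes with cohomology in $\W$ therefore form a thick subcategory. If this is the whole derived category then every simple module is filtered by the $E_i$.
\end{proof}

\subsection{Collections of length two}
The next result is presumably known to experts, and is not used later.

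\begin{prop}
If $\D$ is generated by an exceptional pair then it contains no phantom.
\end{prop}

\begin{proof}
Put $V=\Hom^\blob(E_1,E_2)$. There is no room for higher products, so $\D$ is the perfect derived category of the graded quiver with two vertices and space of arrows $V$. Its path algebra is graded hereditary, so every object is isomorphic to a finite-dimensional graded representation $X=(X_1,X_2)$ with zero differential. The space $\Hom^\blob(X,Y)$ vanishes precisely when the natural map of graded spaces
\[\Hom(X_1,Y_1)\oplus\Hom(X_2,Y_2)\lra\Hom(V\tensor X_1,Y_2)\]
is bijective. In that case the Poincar\'e polynomials in $\ZZ[q,q^{-1}]$ satisfy
\[\bar x_1(y_1-\bar v y_2)+\bar x_2y_2=0,\]
where the bar replaces $q$ by $q^{-1}$. Let $Y$ be a nonzero object of an admissible subcategory $\Ph$. The coefficients $y_1-\bar vy_2$ and $y_2$ are not both zero. Dividing them by the highest common power of $q+1$ and putting $q=-1$ gives a nontrivial linear equation satisfied by the class in $K_0(\D)=\ZZ^2$ of every $X\in{}^\perp\Ph$. Hence $K_0(\Ph)\neq0$.
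\end{proof}


\section{Nodes and exceptional triples}

From now on $n$ and $s$ are positive integers satisfying
\[\tag{$*$} s(n-3)=2,\]
so that $(n,s)$ is $(4,2)$ or $(5,1)$. In this section the field $k$ is arbitrary. We index the spaces $U_i$ by $\ZZ/3$, and write the arguments of $T$ in whichever cyclic order is convenient.

\subsection{The algebra of a tensor}
A $B_T$-module $X$ consists of vector spaces $X_0,X_1,X_2$ and maps
\[U_0\tensor X_0\to X_1,\qquad U_1\tensor X_1\to X_2,\qquad U_2^*\tensor X_0\to X_2,\]
such that $u_1(u_0m)=T(u_0,u_1,-)\,m$ for $m\in X_0$. The indecomposable projective modules are
\[P_0=(k,U_0,U_2^*),\qquad P_1=(0,k,U_1),\qquad P_2=(0,0,k),\]
and $(P_2,P_1,P_0)$ is a full exceptional collection in $\D_T$. We shall also use the injective module $I=(U_2,U_1^*,k)$.

The normalized bar resolution over $k^3$ has length two. It shows that $\Ext^\blob(X,Y)$ is the cohomology of a complex
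\begin{equation}
\label{bar}
\bigoplus_{i}\Hom(X_i,Y_i)\to
\begin{array}{c}\Hom(U_0\tensor X_0,Y_1)\\ \oplus\,\Hom(U_1\tensor X_1,Y_2)\\ \oplus\,\Hom(U_2^*\tensor X_0,Y_2)\end{array}
\to\Hom(U_0\tensor U_1\tensor X_0,Y_2).
\end{equation}
Thus the Euler form is given on dimension vectors by
\begin{equation}
\label{euler}
\chi(d,e)=d_0e_0+d_1e_1+d_2e_2-n\,d_0e_1-n\,d_1e_2+(n^2-n)\,d_0e_2.
\end{equation}

\begin{lemma}
\label{exttwo}
Suppose that $U_0\tensor X_0\to X_1$ is surjective with kernel $A$, and that $U_1\tensor Y_2^*\to Y_1^*$ is surjective with kernel $A'$. Then $\Ext^2(X,Y)$ is dual to the kernel of the map
\[A\tensor A'\lra U_2^*\tensor X_0\tensor Y_2^*\]
induced by $T$.
\end{lemma}

\begin{proof}
The transpose of the last differential in (\ref{bar}) has three components, each defined on $(U_0\tensor X_0)\tensor(U_1\tensor Y_2^*)$. The kernels of the first two are $(U_0\tensor X_0)\tensor A'$ and $A\tensor(U_1\tensor Y_2^*)$, and the third is induced by $T$.
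\end{proof}

Let $\epsilon_0,\epsilon_1,\epsilon_2$ be the classes of the simple modules, and put $v=(1,n-1,1)$. It follows from (\ref{euler}) that
\[\chi(\epsilon_i,v)=\chi(v,\epsilon_i)=(-1)^i\quad(i=0,1,2),\qquad\chi(v,v)=3-n.\]
The class $v$ generates the kernel of the skew-symmetric part of $\chi$, so the Euler forms for $n=4$ and $n=5$ are not isometric. By $(*)$ the reflection in $v$ is the integral isometry
\begin{equation}
\label{reflection}
\iota(d)=d+s\,\chi(d,v)\,v.
\end{equation}

\subsection{Nodes}
Let $F_i$ and $G_i$ be vector spaces of dimension $s$. A linear map $x_i\colon F_i\tensor G_i\to U_i$ defines a pairing
\[\Phi_i\colon(G_i\tensor U_{i+1})\times(F_i\tensor U_{i-1})\lra k,\qquad\Phi_i(g\tensor u,f\tensor w)=T\big(x_i(f\tensor g),u,w\big).\]
Denote its two kernels, which have the same dimension, by
\[K_i^+\subset G_i\tensor U_{i+1},\qquad K_i^-\subset F_i\tensor U_{i-1}.\]
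The formula $(g\tensor u)\tensor(f\tensor w)\mapsto f\tensor g\tensor T(-,u,w)$ defines by restriction a map
\[\mu_i\colon K_i^+\tensor K_i^-\lra F_i\tensor G_i\tensor U_i^*.\]
Its transpose sends $y\in\Hom(F_i\tensor G_i,U_i)$ to the restriction to $K_i^+\times K_i^-$ of the pairing defined by $y$.

\begin{defn}
The map $x_i$ is a \emph{node} of $T$ if it is injective, the spaces $K_i^\pm$ have dimension $s+1$, and $\mu_i$ is injective.
\end{defn}

\begin{lemma}
\label{image}
Let $x_i$ be a node.
\begin{itemize}
\item[(a)] If $s=1$ then the image of $\mu_i$ is the annihilator of $x_i$ in $U_i^*$.
\item[(b)] If $s=2$, use the isomorphism $x_i$ to identify the target of $\mu_i$ with $\End F_i\tensor\End G_i$. Then the image of $\mu_i$ is $\slie(F_i)\tensor\slie(G_i)$.
\item[(c)] If $s=2$ then contraction with any nonzero element of $F_i^*$ gives a map $K_i^-\to U_{i-1}$ of rank at least two. The same holds for $G_i^*$ and $K_i^+$.
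\end{itemize}
\end{lemma}

\begin{proof}
The transpose of $\mu_i$ kills $x_i\circ(a\tensor1+1\tensor b)$ for all $a\in\End F_i$ and $b\in\End G_i$. Since $x_i$ is injective these maps form a space of dimension $2s^2-1$. Its annihilator has dimension $ns^2-2s^2+1=(s+1)^2$ by $(*)$, and so is equal to the image of $\mu_i$. This gives (a) and (b).

For (c), let $K'\subset K_i^-$ be the kernel of contraction with $\ell\in F_i^*$. The traceless endomorphisms of $F_i$ with image in $\ker\ell$ form a line. By (b) the space $\mu_i(K_i^+\tensor K')$ therefore has dimension at most three, so $\dim K'\leq1$.
\end{proof}

Given nodes $x_i$ and $x_j$ with $j=i+1$, there is a complex
\begin{equation}
\label{compatible}
0\to(K_i^-\tensor G_j)\oplus(F_i\tensor K_j^+)\to F_i\tensor G_j\tensor U_{j+1}\xrightarrow{\ \theta\ }(G_i\tensor F_j)^*\to0,
\end{equation}
in which the first map is the sum of the inclusions, and
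\[\theta(f\tensor g'\tensor w)(g\tensor f')=T\big(x_i(f\tensor g),x_j(f'\tensor g'),w\big).\]
Its terms have dimensions $2s(s+1)$, $ns^2$ and $s^2$, so its Euler characteristic is zero by $(*)$.

\begin{defn}
The nodes $x_i$ and $x_{i+1}$ are \emph{compatible} if the complex (\ref{compatible}) is exact. A triple of nodes $(x_0,x_1,x_2)$ is compatible if this holds for all $i\in\ZZ/3$.
\end{defn}

Let $\T$ be the affine space of all tensors, and let $N_i\subset\T\times\Hom(F_i\tensor G_i,U_i)$ be the locus of pairs $(T,x_i)$ for which $x_i$ is a node of $T$.

\begin{lemma}
\label{smooth}
The locus $N_i$ is a locally closed subscheme which is smooth over $\T$. In particular the projection $N_i\to\T$ is open.
\end{lemma}

\begin{proof}
The pairings of corank exactly $s+1$ form a smooth locally closed subvariety of the space of all pairings, with normal space $(K_i^+\tensor K_i^-)^*$ at $\Phi_i$. The locus $N_i$ is open in its inverse image under the map $(T,x_i)\mapsto\Phi_i$. The derivative of this map with respect to $x_i$, followed by projection to the normal space, is the transpose of $\mu_i$, which is surjective at a node.
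\end{proof}

\subsection{Three modules}
Fix a triple of nodes $(x_0,x_1,x_2)$. Since they are injective, they give inclusions
\[G_0\subset F_0^*\tensor U_0,\qquad F_1\subset G_1^*\tensor U_1,\qquad G_2\subset F_2^*\tensor U_2.\]
The first inclusion defines a map $G_0\tensor P_1\to F_0^*\tensor P_0$, whose component at the vertex $2$ is $\Phi_0$. Its cokernel
\[C=\big(F_0^*,\ (F_0^*\tensor U_0)/G_0,\ (K_0^-)^*\big)\]
therefore has a projective resolution
\begin{equation}
\label{resolution}
0\lra K_0^+\tensor P_2\lra G_0\tensor P_1\lra F_0^*\tensor P_0\lra C\lra0.
\end{equation}
The second inclusion defines a submodule
\[Z=\big(K_1^+,\ F_1^\perp,\ G_1\big)\subset G_1\tensor I.\]
Finally let $M\subset F_2^*\tensor I$ be the submodule generated by $G_2$. Its middle term is the image of $\Phi_2$, so that
\[M_0=G_2,\qquad M_1=(G_2\tensor U_0)/K_2^+=(K_2^-)^\perp,\qquad M_2=F_2^*.\]
Comparing dimensions with (\ref{reflection}) gives
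\begin{equation}
\label{classes}
[Z]=sv+\epsilon_0=\iota(\epsilon_0),\quad[M]=sv-\epsilon_1=-\iota(\epsilon_1),\quad[C]=sv+\epsilon_2=\iota(\epsilon_2).
\end{equation}

The dual $X^*=(X_2^*,X_1^*,X_0^*)$ of a module is a module for the tensor obtained by exchanging $U_0$ and $U_1$. Exchanging each $F_i$ with $G_i$ gives a triple of nodes for that tensor, which is compatible if the original triple is. The three modules defined by the new triple, in place of $(Z,M,C)$, are $(C^*,M^*,Z^*)$. We refer to this symmetry as duality.

\begin{prop}
\label{exceptional}
The modules $Z$, $M$ and $C$ are exceptional. If the triple of nodes is compatible then $(Z,M,C)$ is an exceptional collection.
\end{prop}

\begin{proof}
By (\ref{classes}) each of the three modules $E$ has $\chi(E,E)=1$, and
\[\chi(C,M)=\chi(C,Z)=\chi(M,Z)=0.\]
So it is enough to compute $\Hom$ and $\Ext^2$. By duality we need only consider the pairs $(C,C)$, $(M,M)$, $(C,M)$ and $(C,Z)$.

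An endomorphism of $C$ or $M$ is determined by its component at the vertex $0$. In each case it gives $a\in\End F_i$ and $b\in\End G_i$ with
\[x_i\circ(a\tensor1)=x_i\circ(1\tensor b),\]
where $i=0$ or $2$ respectively. For $C$ this holds because the subspace $G_0$ is preserved, and for $M$ because the structure map $U_2^*\tensor M_0\to M_2$ is given by $x_2$. Since $x_i$ is injective, $a$ and $b$ are scalars. Thus $\End C=\End M=k$.

By (\ref{resolution}) the space $\Ext^2(C,C)$ is the cokernel of the map
\[G_0^*\tensor C_1\lra(K_0^+\tensor K_0^-)^*\]
induced by the transpose of $\mu_0$, and so vanishes. By Lemma \ref{exttwo} the dual of $\Ext^2(M,M)$ is $\ker\mu_2=0$.

Now assume that the nodes are compatible. In Lemma \ref{exttwo} we have $A=G_0$ for $X=C$, while $A'=K_2^-$ for $Y=M$ and $A'=F_1$ for $Y=Z$. Hence
\begin{align*}
\Ext^2(C,M)^*&=(K_2^-\tensor G_0)\cap(F_2\tensor K_0^+),\\
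\Ext^2(C,Z)^*&=\ker\big(G_0\tensor F_1\to(F_0\tensor G_1\tensor U_2)^*\big).
\end{align*}
By (\ref{resolution}) the space $\Hom(C,Y)$ is the kernel of $F_0\tensor Y_0\to G_0^*\tensor Y_1$. Using the inclusions $M_1\subset F_2^*\tensor U_1^*$ and $Z_1\subset G_1\tensor U_1^*$ we find
\begin{align*}
\Hom(C,M)&=\ker\big(G_2\tensor F_0\to(F_2\tensor G_0\tensor U_1)^*\big),\\
\Hom(C,Z)&=(K_0^-\tensor G_1)\cap(F_0\tensor K_1^+).
\end{align*}
The two maps appearing in these formulae are transposes of maps $\theta$. So the two groups for $(C,M)$ vanish by the compatibility of $x_2$ and $x_0$, and the two groups for $(C,Z)$ vanish by the compatibility of $x_0$ and $x_1$.
\end{proof}

\begin{prop}
\label{forward}
For any triple of nodes one has
\[\Hom(M,C)=\Hom(Z,M)=\Hom(Z,C)=0.\]
\end{prop}

\begin{proof}
A map $\phi\colon M\to C$ is determined by $\phi_0\colon G_2\to F_0^*$, and $\phi_0\tensor1$ must take $K_2^+$ into $G_0$. Since $\dim K_2^+>\dim G_0$, the map $\phi_0$ is not injective. If it is nonzero then $s=2$ and it has rank one. But the nonzero elements of $G_0\subset F_0^*\tensor U_0$ are tensors of rank two, so $\phi_0\tensor1$ kills $K_2^+$, contradicting Lemma \ref{image}(c). Thus $\Hom(M,C)=0$, and $\Hom(Z,M)=0$ by duality.

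Now take a map $\phi\colon Z\to C$. The module $C$ is generated by $C_0$, and $\dim Z_2<\dim C_2$, so $\phi_0$ is not surjective. By duality $\phi_2$ is not injective. Suppose that the image of $\phi_0$ contains a nonzero element $\ell\in F_0^*$. Then $s=2$, and the image of $\phi_2$ contains the image of $\ell\tensor U_2^*$ in $(K_0^-)^*$. By Lemma \ref{image}(c) this has dimension at least $2=\dim Z_2$, which is a contradiction. Hence $\phi_0=0$, and dually $\phi_2=0$.

To see that $\phi_1=0$ it is enough to show that $Z_1=U_0Z_0$. By the definition of $\mu_1$ its image is contained in $F_1\tensor U_0Z_0$. By Lemma \ref{image}, the contractions of this image with $F_1^*$ span the annihilator of $x_1$ if $s=1$, and span $F_1^*\tensor\slie(G_1)$ if $s=2$. In both cases this is $F_1^\perp=Z_1$.
\end{proof}

None of the three modules is simple, so these two Propositions and Lemma \ref{bricks} give our criterion.

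\begin{thm}
\label{criterion}
If $T$ has a compatible triple of nodes then $(Z,M,C)$ is an exceptional triple in $\D_T$ which is not full. Its orthogonal is a phantom.\qed
\end{thm}


\section{The case $n=4$}

In this section $(n,s)=(4,2)$ and $k$ is algebraically closed. Every node $x_i\colon F_i\tensor G_i\to U_i$ is then an isomorphism.

\subsection{Existence of nodes}
Let $S_d$ be the space of forms of degree $d$ in two variables $t_0,t_1$. The kernel of the multiplication map $S_1\tensor S_3\to S_4$ is
\begin{equation}
\label{kernel}
\big\{t_0\tensor t_1q-t_1\tensor t_0q:q\in S_2\big\}\isom S_2.
\end{equation}
Given spaces $F$ and $U$ of dimensions two and four, call a three-dimensional subspace of $F\tensor U$ \emph{regular} if it corresponds to (\ref{kernel}) under some isomorphisms $F\isom S_1$ and $U\isom S_3$. By Kronecker's classification, (\ref{kernel}) is the normal form of a general pencil of $4\times3$ matrices. The regular subspaces therefore form a dense orbit, and hence an open subset, of the Grassmannian, which has dimension fifteen. We call a node $x_i$ regular if $K_i^-$ is regular.

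\begin{prop}
\label{existence}
For each $i\in\ZZ/3$, a general tensor has a regular node $x_i$.
\end{prop}

\begin{proof}
We can take $i=0$. The regular nodes form an open subset of $N_0$, so by Lemma \ref{smooth} it is enough to find a single example. Put
\[F_0=G_0=S_1,\qquad U_0=F_0\tensor G_0,\qquad U_1=U_2=S_3,\]
and let $x_0$ be the identity. Given a linear functional $\lambda$ on $S_4\tensor S_4$, define
\[T(f\tensor g,u,w)=\lambda(gu\tensor fw).\]
Choose $\lambda$ so that both of the following pairings are nondegenerate:
\begin{itemize}
\item[(a)] the pairing $(p,p')\mapsto\lambda(p\tensor p')$ on $S_4$,
\item[(b)] the pairing $(\psi,\psi')\mapsto\lambda(\psi\psi')$ on $S_2\tensor S_2$.
\end{itemize}
This is possible because each condition defines a nonempty open subset of the space of functionals. For (b), the sum of the evaluations at the nine points of a $3\times3$ grid is an example, since these evaluations form a basis of $(S_2\tensor S_2)^*$.

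By (a) both $K_0^+$ and $K_0^-$ are equal to the subspace (\ref{kernel}), so their tensor product is identified with $S_2\tensor S_2$. Up to sign, the coordinates of $\mu_0(\psi)$ are the numbers
\[\lambda\big((gg'\tensor ff')\,\psi\big),\qquad f,f',g,g'\in\{t_0,t_1\}.\]
By (b) they all vanish only if $\psi=0$. Thus $x_0$ is a regular node.
\end{proof}

\subsection{Compatibility}
We shall show by counting dimensions that for a general tensor the regular nodes are automatically compatible.

\begin{lemma}
\label{strata}
Let $F,G,U$ have dimensions $2,2,4$. For a regular subspace $K\subset F\tensor U$ and any three-dimensional subspace $K'\subset G\tensor U$ put
\[E=(K\tensor G)\cap(F\tensor K')\subset F\tensor G\tensor U.\]
Then $\dim E\leq2$. The pairs $(K,K')$ with $\dim E=0$, $1$ and $2$ form sets of dimension at most $30$, $25$ and $18$ respectively.
\end{lemma}

\begin{proof}
The first bound is the dimension of the product of the two Grassmannians. For the others, fix $K$, which depends on fifteen parameters, and identify it with (\ref{kernel}). Then
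\[E=\{\xi\in G\tensor S_2:S_1\xi\subset K'\},\]
where products are taken in the free module $G\tensor k[t_0,t_1]$.

If $\xi\neq0$ then $S_1\xi$ has dimension two. The choices of $\xi$ up to scale form a $\PP^5$, and so do the subspaces $K'$ containing $S_1\xi$. This gives the bound $15+5+5$.

Suppose that $\dim E\geq2$. The multiplication map $S_1\tensor E\to K'$ then has a kernel, so $t_0\xi=t_1\xi'$ for some nonzero $\xi,\xi'\in E$. It follows that $\xi=t_1p$ and $\xi'=t_0p$ for some nonzero $p\in G\tensor S_1$. Thus $S_2p\subset K'$, and equality holds by dimension. So $K'$ is determined by the point $[p]\in\PP^3$, which gives the bound $15+3$. Finally, if $\eta\in E$ then $t_0\eta=qp$ and $t_1\eta=q'p$ with $q,q'\in S_2$. Hence $t_1q=t_0q'$, so $t_0$ divides $q$ and $\eta\in S_1p$. Thus $E=S_1p$ has dimension two.
\end{proof}

\begin{prop}
\label{generic}
For a general tensor, any two regular nodes $x_i$ and $x_{i+1}$ are compatible.
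\end{prop}

\begin{proof}
Again take $i=0$. Fix isomorphisms $x_0\colon F_0\tensor G_0\to U_0$ and $x_1\colon F_1\tensor G_1\to U_1$. The map $T\mapsto\theta$ then identifies $\T$ with the $64$-dimensional space of linear maps
\[F_0\tensor G_1\tensor U_2\lra(G_0\tensor F_1)^*\]
from a space of dimension sixteen to one of dimension four. Let $Y\subset\T$ be the constructible set of tensors for which $x_0$ and $x_1$ are regular nodes and are not compatible. We claim that $\dim Y\leq45$.

For $T\in Y$ put $K=K_0^-$ and $K'=K_1^+$, and let $e$ be the dimension of the space $E$ of Lemma \ref{strata}. The map $\theta$ factors through the quotient by $K\tensor G_1+F_0\tensor K'$, which has dimension $4+e$. Thus for given $K$ and $K'$ it lies in a space of dimension $4(4+e)$. If $e=0$ then incompatibility means that the induced map of four-dimensional spaces is singular, so $\theta$ lies in a set of dimension fifteen. The parts of $Y$ on which $e=0$, $1$ and $2$ therefore have dimension at most
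\[30+15,\qquad25+20,\qquad18+24\]
respectively, which proves the claim.

Put $\Gamma=\GL(U_0)\times\GL(U_1)$. Since nodes are isomorphisms, any tensor with an incompatible pair of regular nodes in $U_0$ and $U_1$ lies in the image of the action map $\Gamma\times Y\to\T$. Let $H\subset\Gamma$ be the image of
\[\GL(F_0)\times\GL(G_0)\times\GL(F_1)\times\GL(G_1),\]
which is a subgroup of dimension fourteen. It preserves $Y$, so it acts freely on $\Gamma\times Y$ by $h(\gamma,T)=(\gamma h^{-1},hT)$, and the action map is constant on the orbits. The image therefore has dimension at most $32+45-14=63$, and is not dense in $\T$.
\end{proof}

Propositions \ref{existence} and \ref{generic} show that a general tensor has a compatible triple of nodes. Applying Theorem \ref{criterion} and the formulae (\ref{classes}) gives our main result.

\begin{thm}
\label{four}
Let $k$ be algebraically closed and let $T$ be a general tensor with $n=4$. Then the fifteen-dimensional algebra $B_T$ has an exceptional triple of modules, with dimension vectors $(3,6,2)$, $(2,5,2)$ and $(2,6,3)$, which is not full. Its orthogonal in $\D_T$ is a phantom.\qed
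\end{thm}


\section{The case $n=5$}

Now take $(n,s)=(5,1)$. A node is a vector $x_i\in U_i$ such that the pairing $T(x_i,-,-)$ has rank three, and such that $T$ induces an isomorphism
\begin{equation}
\label{tangent}
U_i/\langle x_i\rangle\lra(K_i^+\tensor K_i^-)^*.
\end{equation}
Such a vector gives an ordinary double point of the quintic threefold $\det T(u,-,-)=0$ in $\PP(U_i)$, which explains the terminology. Two nodes $x_i$ and $x_{i+1}$ are compatible precisely if
\begin{equation}
\label{simple}
K_i^-\cap K_{i+1}^+=0\quad\text{and}\quad T(x_i,x_{i+1},-)\neq0.
\end{equation}

\subsection{An explicit tensor}
The following example works over any field.

\begin{example}
\label{explicit}
Let each $U_i$ have basis $x,a,a',b,b'$. Let $T$ take the value $1$ on the triple $(x,x,x)$ and on all cyclic permutations of the six triples
\begin{gather*}
(x,b,a),\qquad(x,b',a'),\\
(a,a,b),\qquad(a',a,b'),\qquad(b,a',b),\qquad(b',a',b'),
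\end{gather*}
and the value $0$ on all other triples of basis vectors. Put $x_i=x$ for each $i$. Since $T$ is cyclically symmetric it is enough to check the conditions for $i=0$.

The nonzero entries of $T(x,-,-)$ are at $(x,x)$, $(b,a)$ and $(b',a')$. So this pairing has rank three, with
\[K_0^+=\langle a,a'\rangle,\qquad K_0^-=\langle b,b'\rangle.\]
Of the nineteen triples on which $T$ is nonzero, those with second entry in $\{a,a'\}$ and third entry in $\{b,b'\}$ are exactly the four in the second row above. Hence the map (\ref{tangent}) takes $a,a',b,b'$ to the basis dual to $a\tensor b$, $a\tensor b'$, $a'\tensor b$, $a'\tensor b'$, and $x_0$ is a node. Finally (\ref{simple}) holds because $K_1^+=\langle a,a'\rangle$ and $T(x,x,x)=1$.
\end{example}

\begin{thm}
\label{five}
Let $T$ be the tensor of Example \ref{explicit} over any field, or a general tensor with $n=5$ over an algebraically closed field. Then $B_T$ has an exceptional triple of modules, with dimension vectors $(2,4,1)$, $(1,3,1)$ and $(1,4,2)$, whose orthogonal in $\D_T$ is a phantom.
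\end{thm}

\begin{proof}
The compatible triples form an open subset of $N_0\times_\T N_1\times_\T N_2$, which is nonempty by Example \ref{explicit}. By Lemma \ref{smooth} its image in $\T$ is open. So in both cases Theorem \ref{criterion} applies.
\end{proof}

\subsection{The sphere spectrum}
We use the language of small idempotent-complete stable $\infty$-categories and their additive invariants, as in \cite{BGT}. Recall that an additive invariant takes semiorthogonal decompositions to direct sums, and cofibre sequences of exact functors to sums of maps. Algebraic K-theory and topological Hochschild homology are examples. Write $\Sph$ for the sphere spectrum.

\begin{thm}
\label{sphere}
There is a stable $\infty$-category $\Ph$, smooth and proper over the sphere spectrum, on which every additive invariant vanishes, and such that $\Ph\tensor k\neq0$ for every field $k$.
\end{thm}

\begin{proof}
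Example \ref{explicit} defines an algebra $B_\ZZ$ over $\ZZ$. The kernels and images of the pairings $\Phi_i$ are spanned by basis vectors. So the formulae of Section 3.3 define $B_\ZZ$-modules $Z,M,C$ which are free over $\ZZ$, and which specialize to the modules of the same names over every field. A perfect complex of abelian groups which becomes acyclic over every field is acyclic. Thus by Proposition \ref{exceptional} these modules form an exceptional collection over $\ZZ$.

Define a spectrally enriched category with objects $0,1,2$ as follows. The endomorphisms of each object are $\Sph$. For $i<j$ the spectrum of maps from $i$ to $j$ is $\Sph^{\oplus5}$, and the spectrum of maps from $j$ to $i$ is zero. The only composition to be specified is a map $\Sph^{\oplus5}\tensor\Sph^{\oplus5}\to\Sph^{\oplus5}$, and there is no associativity condition on it. We choose it to induce $T$ on $\pi_0$. Let $\D_\Sph$ be the category of perfect modules. It is glued from three copies of the category of finite spectra along finite bimodules, and so is smooth and proper. Its base change to $\ZZ$ is the category of perfect $B_\ZZ$-modules, and homotopy classes of maps between the three representable modules $P_i$ are the same over $\Sph$ as over $\ZZ$.

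Each of the $B_\ZZ$-modules $Z,M,C$ has a bar resolution $Q_2\to Q_1\to Q_0$ by finite sums of the $P_i$. Lift the two differentials to $\D_\Sph$, choose a nullhomotopy of their composite, and take the total cofibre. This lifts the three modules to objects of $\D_\Sph$. The mapping spectra between the lifts are finite, and their formation commutes with base change to $\ZZ$. Since a finite spectrum with zero integral homology is zero, the lifts form an exceptional collection over $\Sph$. We obtain a semiorthogonal decomposition
\[\D_\Sph=\langle\Ph,Z,M,C\rangle.\]
The component $\Ph$ is smooth and proper because $\D_\Sph$ is. Its base change to a field is the phantom of Theorem \ref{five}, and so is nonzero.

Let $E$ be an additive invariant, and write $E(\Sph)$ for its value on finite spectra. Evaluation at the three vertices identifies $E(\D_\Sph)$ with $E(\Sph)^{\oplus3}$. By additivity, tensoring with a finite spectrum acts on $E(\Sph)$ as multiplication by its Euler characteristic. The map $E(\Sph)^{\oplus3}\to E(\D_\Sph)$ defined by $Z,M,C$ is therefore given by the matrix of their dimension vectors,
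\[\begin{pmatrix}2&1&1\\4&3&4\\1&1&2\end{pmatrix},\]
which has determinant one. Hence the complementary summand $E(\Ph)$ is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} A. Blumberg, D. Gepner and G. Tabuada, A universal characterization of higher algebraic K-theory, Geom. Topol. 17 (2013), 733--838.

\bibitem{BGKS} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov and P. Sosna, Determinantal Barlow surfaces and phantom categories, J. Eur. Math. Soc. 17 (2015), 1569--1592.

\bibitem{Bo} A. Bondal, Representations of associative algebras and coherent sheaves, Math. USSR Izv. 34 (1990), 23--42.

\bibitem{BP} A. Bondal and A. Polishchuk, Homological properties of associative algebras: the method of helices, Russian Acad. Sci. Izv. Math. 42 (1994), 219--260.

\bibitem{GO} S. Gorchinskiy and D. Orlov, Geometric phantom categories, Publ. Math. IH\'ES 117 (2013), 329--349.

\bibitem{Ka} M. Kalck, A finite dimensional algebra with a phantom (a corollary of an example by J. Krah), arXiv:2304.08417.

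\bibitem{KKL} K. Kemboi, D. Krashen, T. Liu, Y. Liu, E. Mackall, S. Makarova, A. Perry, A.-A. Robotis and S. Venkatesh, A looming of phantoms, arXiv:2511.05381.

\bibitem{Kr} J. Krah, A phantom on a rational surface, Invent. Math. 235 (2024), 1009--1018.

\bibitem{Ku} A. Kuznetsov, Semiorthogonal decompositions in algebraic geometry, Proceedings of the International Congress of Mathematicians, Seoul 2014, Vol. II, 635--660.

\bibitem{LS} Y. Liu and Y. Shen, Phantom categories on 3-vertex directed DG quivers, arXiv:2609.27191.

\bibitem{Mu} K. Murai, Nonexistence of phantom categories on very general noncommutative projective planes, arXiv:2412.15913.

\bibitem{Ri} C. M. Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976), 269--302.

\end{thebibliography}

\end{document}
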